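\documentclass{amsproc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Inert}{\operatorname{Inert}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Dcrys}{D_{\operatorname{crys}}}

\title[Inertial weights via Wach modules]{Inertial weights of crystalline representations via Wach modules}
\author{Claude}
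\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartlett proved that, over an unramified extension of $\Q_p$, the Hodge--Tate weights of a crystalline representation occur among the inertial weights of its reduction, provided they differ by at most $p$. We give a short proof, uniform in $p$, based on Wach modules. A multiset of integers in $[0,p]$ is determined by its sum and its residues modulo~$p$. We compute these two invariants on a single lattice, once from the Hodge filtration and once from the action of inertia.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a finite unramified extension $K$ of $\Q_p$, and write $k$ for its residue field. The purpose of this note is to give a short proof of the main theorem of \cite{Bar}, which compares the Hodge--Tate weights of a crystalline representation of $G_K$ with the action of inertia on its reduction.

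By a \emph{weight} we mean a family $\lambda=(\lambda_\tau)$, indexed by the embeddings $\tau\colon k\to\overline{\F}_p$, of multisets of integers $\lambda_\tau=\{\lambda_{1,\tau}\le\dots\le\lambda_{n,\tau}\}$. We put $|\lambda_\tau|=\sum_i\lambda_{i,\tau}$. A continuous $\overline\rho\colon G_K\to\GL_n(\overline{\F}_p)$ determines a set of weights $\Inert(\overline\rho)$, which records the ways of expressing its irreducible constituents through fundamental characters (Definition~\ref{def:inert}). Our sign convention gives the cyclotomic character Hodge--Tate weight $-1$.

\begin{theoremA}[Bartlett]\label{thm:A}
Suppose $\rho\colon G_K\to\GL_n(\overline{\Z}_p)$ is crystalline, with Hodge--Tate weights $\lambda$ satisfying $\lambda_{n,\tau}-\lambda_{1,\tau}\le p$ for every $\tau$. Then $\lambda\in\Inert(\overline\rho)$.
\end{theoremA}

With $p-1$ in place of $p$ this follows from Fontaine--Laffaille theory. The case $n=2$ is due to Gee--Liu--Savitt \cite{GLS} for odd $p$ and to Wang \cite{Wang} for $p=2$. Bartlett's proof starts from the structure theorem for Breuil--Kisin modules proved in those papers, for which Gao--Liu \cite{GL} have since given a more conceptual argument. He shows that the resulting shape of Frobenius passes to subquotients, and then analyses, case by case, the lattices of that shape attached to an irreducible representation.

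More recently Bhatt--Gee--Kisin \cite{BGK} have treated arbitrary Hodge--Tate weights and arbitrary unramified groups. They produce inertial weights $\mu$ with $\mu\uparrow\lambda$, where $\uparrow$ is the linkage order. Their proof obtains a $\mu_p$-equivariant structure on mod~$p$ Breuil--Kisin modules from prismatic stacks. It then uses orbit closures in the $\mu_p$-fixed locus of the affine Grassmannian, together with a degeneration argument following Chen--Nie \cite{CN}.

The proof given here uses none of these results. Apart from standard facts about characters and $\Dcrys$, it needs only Fontaine's $(\varphi,\Gamma)$-modules and the Wach modules of \cite{Ber}. The latter take the place of Kisin's functor in \cite{Bar}. What we prove directly is the following.

\begin{theoremA}\label{thm:B}
Suppose $\rho\colon G_K\to\GL_n(\overline{\Z}_p)$ is crystalline, with arbitrary Hodge--Tate weights $\lambda$. Then there is a $\mu\in\Inert(\overline\rho)$ such that, for every $\tau$,
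\begin{enumerate}
\item $\mu_\tau\subset[\lambda_{1,\tau},\lambda_{n,\tau}]$;
\item $|\mu_\tau|=|\lambda_\tau|$;
\item $\mu_\tau$ and $\lambda_\tau$ reduce to the same multiset in $\Z/p\Z$.
\end{enumerate}
\end{theoremA}

On an interval of length at most $p$ these conditions force $\mu=\lambda$. They are all consequences of $\mu\uparrow\lambda$, so Theorem~\ref{thm:B} should be seen as a weak form of the theorem of \cite{BGK}; our contribution is the proof. The saving comes from never determining the shape, or even the elementary divisors, of Frobenius modulo~$p$. Besides a bound on the height, we keep only the valuation of $\det\varphi$ and the characteristic polynomial of one operator $\Theta$. Both can be read from the diagonal of a triangular matrix, so they survive passage to subquotients and to leading terms.

Several ingredients have precedents. The operator $\Theta$ is an explicit form of the mod~$p$ Sen operator (compare \cite[\S3]{BL}). The idea of using that operator to constrain weights modulo~$p$ is due to Gee and Kisin; see \cite{BGK} and \cite{GL}. The eigenvalue calculation in Proposition~\ref{prop:crys} is a version, labelled by embeddings, of one made by Berger \cite[\S3.1 of the arXiv version]{Ber}. Describing a lattice by its leading terms is a familiar device, used for instance in \cite{dJO} and \cite{Car}. Here it does the job of the degeneration in \cite{BGK}, and it leads to a formula \eqref{eq:r} of the same form as Bartlett's formula for the weights of an irreducible object.

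Section~\ref{sec:inert} recalls the definition of $\Inert(\overline\rho)$. Section~\ref{sec:lattices} introduces Wach lattices in mod~$p$ $(\varphi,\Gamma)$-modules, and says what it means for a weight to fit such a lattice. In Section~\ref{sec:crys} we show that the reduction of a crystalline representation has a Wach lattice which the Hodge--Tate weights fit. In Section~\ref{sec:irred} we show that some inertial weight fits it too, and we deduce both theorems.

\subsection{Notation}\label{sec:notation}
Let $I\subset G_K$ be the inertia group, $\chi$ the cyclotomic character, and $f=[k:\F_p]$. The letter $L$ always denotes a finite unramified extension of $K$, with residue field $l$. We write $\varphi$ for the $p$-th power map of $l$ and for its lift to $W(l)$. Embeddings of $k$ into $\overline{\F}_p$ are denoted by $\tau$, and embeddings of $l$ by $\theta$ or $\kappa$; the same letters denote their lifts to characteristic zero. We write $\theta|\tau$ if $\theta$ extends $\tau$, and $\theta\varphi$ for $\theta\circ\varphi$.

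Our coefficient field is a finite extension $E\subset\overline{\Q}_p$ of $\Q_p$ containing $K$ and the $p$-th roots of unity. It has integers $\cO$, maximal ideal $\fm$ and residue field $\F$. A module $X$ over $W(k)\otimes_{\Z_p}\cO$ decomposes as $\bigoplus_\tau X_\tau$, where
$$
X_\tau\text{ is the summand on which $W(k)$ acts through }\tau\circ\varphi^{-1}.
$$
An $\cO$-linear, $\varphi$-semilinear endomorphism of $X$ maps $X_{\tau\varphi}$ into $X_\tau$. The shift by $\varphi^{-1}$ is convenient for Wach modules. The $\tau$-Hodge--Tate weights of a crystalline $E$-representation $V$ have their usual meaning: they are the jumps of the filtration on the summand of $\Dcrys(V)$ on which $K$ acts through $\tau$. In our notation this summand is $\Dcrys(V)_{\tau\varphi}$.

\section{Inertial weights}\label{sec:inert}

\subsection{Fundamental characters}
We recall some standard facts; see \cite[\S1]{Ser}. Inertia acts on a $(\#l-1)$-th root of $p$ through a character $I\to l^\times$, and $\omega_\theta$ denotes the composite of this character with $\theta$. It has order $\#l-1$, and
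$$
\omega_{\theta\varphi}=\omega_\theta^p,\qquad \omega_\tau=\prod_{\theta|\tau}\omega_\theta .
$$
Every continuous character $G_L\to\overline{\F}_p^\times$ restricts on $I$ to a power of $\omega_\theta$. Every irreducible continuous $\overline{\F}_p$-representation of $G_K$ is induced from such a character, for some $L$.

\begin{definition}\label{def:inert}
If $\overline\rho=\Ind_L^K\zeta$ is irreducible, then $\Inert(\overline\rho)$ consists of the weights $\mu_\tau=\{r_\theta:\theta|\tau\}$, where $(r_\theta)$ runs over the families of integers with
$$
\zeta|_I=\prod_\theta\omega_\theta^{-r_\theta}.
$$
For general $\overline\rho$, an element of $\Inert(\overline\rho)$ is obtained by choosing such a weight for each Jordan--H\"older factor and taking, for each $\tau$, the union of the multisets.
\end{definition}

\subsection{Crystalline characters}

\begin{lemma}\label{lem:char}
Suppose $l$ embeds in $\F$, and let $(s_\theta)$ be a family of integers. There is a crystalline character $G_L\to\cO^\times$ with Hodge--Tate weights $(s_\theta)$ whose reduction restricts on $I$ to $\prod_\theta\omega_\theta^{-s_\theta}$. Any continuous $\zeta\colon G_L\to\F^\times$ with this restriction is the reduction of such a character.
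\end{lemma}
\begin{proof}
This is well known; see \cite[Lemma 5.1.6]{GHS}, where the opposite sign convention is used. One takes $\prod_\theta(\theta\circ\chi_{\mathrm{LT}})^{-s_\theta}$, with $\chi_{\mathrm{LT}}$ a Lubin--Tate character of $L$, and twists by the Teichm\"uller lift of an unramified character.
\end{proof}

\section{Wach lattices}\label{sec:lattices}

\subsection{The variable $u$}
Let $H_K=\ker\chi$ and $\Gamma=G_K/H_K$. As $K$ is unramified, $\chi$ identifies $\Gamma$ with $\Z_p^\times$. Let $\Delta\subset\Gamma$ be the group of $(p-1)$-th roots of unity, which is trivial if $p=2$. Let $\gamma\in\Gamma$ be the element with $\chi(\gamma)=1+p$. The ring $\cO[[\pi]]$ has commuting $\cO$-linear actions of $\varphi$ and $\Gamma$, given by
$$
\varphi(\pi)=(1+\pi)^p-1,\qquad g(\pi)=(1+\pi)^{\chi(g)}-1.
$$
Put
$$
q=\varphi(\pi)/\pi,\qquad u=\prod_{\delta\in\Delta}\delta(-\pi).
$$
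The polynomial $q$ is monic, with $q(0)=p$ and $q\equiv\pi^{p-1}\pmod p$. Its roots are simple and lie in $\fm$: they are the $\varepsilon-1$ with $\varepsilon$ a primitive $p$-th root of unity. We write $v$ for the $u$-adic valuation on $\F((u))$.

\begin{lemma}\label{lem:u}
\begin{enumerate}
\item We have $u\in-\pi^{p-1}(1+\pi\Z_p[[\pi]])$. Every $\Delta$-invariant element of $\pi\cO[[\pi]]$ is divisible by $u$.
\item If $z$ is a root of $q$ and $a\in\cO[[\pi]]$, then
$$
\varphi(a)(z)=a(0),\quad \gamma(a)(z)=a(z),\quad u(z)=p,\quad \bigl(\gamma(q)/q\bigr)(z)=1+p .
$$
\item We have $\F((\pi))^\Delta=\F((u))$. In this field $\varphi(u)=u^p$, and for $c\neq0$
$$
\gamma(c)/c\equiv1+v(c)u\pmod{u^2}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The leading term of $\delta(\pi)$ is $\chi(\delta)\pi$, and $\prod_\delta(-\chi(\delta))=-1$. If an invariant series has leading term of degree $j>0$, then $\chi(\delta)^j=1$ for all $\delta$, so $j\ge p-1$.

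(2) Write $z=\varepsilon-1$. At $z$ the series $\varphi(\pi)$, $\gamma(\pi)$ and $u$ take the values $0$, $z$ and $\prod_{i=1}^{p-1}(1-\varepsilon^i)=p$. Since $z$ is a simple root of $q$, the value of $\gamma(q)/q$ at $z$ is the derivative of $\gamma(\pi)$ at $z$. This is $(1+p)\varepsilon^p=1+p$.

(3) The group $\Delta$ acts faithfully on $\F((\pi))$ and fixes the subfield $\F((u))$, which has index $p-1$. This gives the first claim, and $\varphi(u)=u^p$ because $u\in\F_p[[\pi]]$. In characteristic $p$ we have $\gamma(\pi)=\pi(1+\pi^{p-1}+\pi^p)$. In particular $\gamma$ is trivial on $\F[[\pi]]/\pi^p$, and so (1) gives
$$
\gamma(u)/u\equiv(1+\pi^{p-1})^{p-1}\equiv1-\pi^{p-1}\equiv1+u\pmod{\pi^p}.
$$
Both ends lie in $\F[[u]]$, so they are congruent modulo $u^2$. It follows that $\gamma$ is trivial on $\F[[u]]/u^2$. Now write $c$ as a power of $u$ times a unit.
\end{proof}

\subsection{$(\varphi,\Gamma)$-modules}
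The theory of the field of norms makes $G_K$ act on $k((\pi))^{\mathrm{sep}}$, and the fixed field of $H_L$ is $l((\pi))$. For a continuous representation $V$ of $G_K$ on an $n$-dimensional $\F$-vector space, set
$$
\bD(V)=\bigl(k((\pi))^{\mathrm{sep}}\otimes_{\F_p}V\bigr)^{H_K},\qquad D(V)=\bD(V)^\Delta .
$$
Thus $\bD(V)$ is Fontaine's \'etale $(\varphi,\Gamma)$-module, and $\bD$ is exact \cite{Fon90}. By Galois descent $\bD(V)=k((\pi))\otimes_{k((u))}D(V)$, so $D$ is exact too. Each $D(V)_\tau$ is an $n$-dimensional $\F((u))$-vector space with a semilinear action of $\gamma$, and $\varphi$ carries a basis of $D(V)_{\tau\varphi}$ to a basis of $D(V)_\tau$.

Define an $\F$-linear operator on $D(V)_\tau$ by
$$
\Theta=u^{-1}(1-\gamma).
$$
For $c\in\F((u))^\times$ and $x\in D(V)_\tau$, Lemma~\ref{lem:u}(3) gives
\begin{equation}\label{eq:leibniz}
\Theta(cx)=c'x+\gamma(c)\Theta(x),\quad\text{where } c'=\frac{c-\gamma(c)}{u}\in\bigl(-v(c)+u\F[[u]]\bigr)c .
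\end{equation}

\subsection{Lattices and their weights}
Let $h=(h_\tau)$ be a family of non-negative integers.

\begin{definition}
A \emph{Wach lattice of height $\le h$} in $D(V)$ is a family $M$ of $\F[[u]]$-lattices $M_\tau\subset D(V)_\tau$ such that
$$
u^{h_\tau}M_\tau\subset\F[[u]]\cdot\varphi(M_{\tau\varphi})\subset M_\tau
\qquad\text{and}\qquad \Theta(M_\tau)\subset M_\tau .
$$
\end{definition}

Choose a basis of each $M_\tau$. Let $P_\tau$ be the matrix of $\varphi\colon D(V)_{\tau\varphi}\to D(V)_\tau$, let $G_\tau$ be the matrix of $\gamma$ on $D(V)_\tau$, and put $B_\tau=u^{-1}(1-G_\tau)$. Images of basis vectors are always written as columns. In \eqref{eq:leibniz} we have $c'\in u\F[[u]]$ whenever $c\in\F[[u]]$. Hence the definition says exactly that
$$
P_\tau,\qquad u^{h_\tau}P_\tau^{-1},\qquad B_\tau
$$
have entries in $\F[[u]]$. When this holds, $\Theta$ induces an endomorphism of $M_\tau/uM_\tau$ with matrix $B_\tau(0)$.

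\begin{definition}
A weight $\mu$ \emph{fits} the Wach lattice $M$ if, for every $\tau$,
$$
v(\det P_\tau)=|\mu_\tau|\qquad\text{and}\qquad\det\bigl(t-B_\tau(0)\bigr)=\prod_i(t-\mu_{i,\tau})\ \text{ in }\F[t].
$$
\end{definition}

These conditions do not depend on the bases. Two weights which fit the same lattice have, for each $\tau$, the same sum and the same multiset of residues modulo~$p$.

\subsection{Subquotients}

\begin{lemma}\label{lem:subquot}
Let $0\to V'\to V\to V''\to0$ be exact, and let $M$ be a Wach lattice of height $\le h$ in $D(V)$. Then $M'=M\cap D(V')$ and the image $M''$ of $M$ in $D(V'')$ are Wach lattices of height $\le h$. If $\mu'$ fits $M'$ and $\mu''$ fits $M''$, then $(\mu'_\tau\cup\mu''_\tau)_\tau$ fits $M$.
\end{lemma}
\begin{proof}
As $M_\tau/M'_\tau=M''_\tau$ is free, a basis of $M'_\tau$ extends to a basis of $M_\tau$. In such bases $P_\tau$, $u^{h_\tau}P_\tau^{-1}$ and $B_\tau$ are block upper triangular. Their diagonal blocks are the corresponding matrices for $M'$ and $M''$.
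\end{proof}

\section{Crystalline representations}\label{sec:crys}

\subsection{Wach modules}
The following result of Berger builds on work of Wach \cite{Wach} and Colmez \cite{Col}. It holds for every $p$, with no upper bound on the weights. See \cite[Propositions II.1.1 and III.4.2, Th\'eor\`eme III.4.4]{Ber}.

\begin{theorem}[Berger]\label{thm:berger}
Let $T$ be a $G_K$-stable $\Z_p$-lattice in a crystalline representation $V$ whose Hodge--Tate weights are $\ge0$ in our convention. The $(\varphi,\Gamma)$-module $\bD(T)$ contains a finite free $W(k)[[\pi]]$-submodule $N$, functorial in $T$ and stable under $\varphi$ and $\Gamma$, with the following properties.
\begin{enumerate}
\item A basis of $N$ is a basis of $\bD(T)$ over the $p$-adic completion of $W(k)((\pi))$.
\item $\Gamma$ acts trivially on $N/\pi N$.
\item Give $(N/\pi N)[\frac1p]$ the filtration induced by
$$
\operatorname{Fil}^iN[\tfrac1p]=\{x\in N[\tfrac1p]:\varphi(x)\in q^iN[\tfrac1p]\}.
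$$
Then $(N/\pi N)[\frac1p]$ is naturally isomorphic to $\Dcrys(V)$ as a filtered $\varphi$-module.
\end{enumerate}
\end{theorem}

If $T$ is an $\cO$-lattice of rank $n$, then $\cO$ acts on $N$ by functoriality. Each $N_\tau$ is free of rank $n$ over $\cO[[\pi]]$, because it has no $\pi$-torsion and $N_\tau/\pi N_\tau$ is an $\cO$-lattice in $\Dcrys(V)_\tau$. By (1) we have $(N/\fm N)[\frac1\pi]=\bD(T/\fm T)$.

\subsection{Reduction modulo $p$}

\begin{proposition}\label{prop:crys}
Let $T$ be a $G_K$-stable $\cO$-lattice in a crystalline $E$-representation $V$ with Hodge--Tate weights $\lambda$, and suppose $\lambda_\tau\subset[0,h_\tau]$ for every $\tau$. Then $D(T/\fm T)$ contains a Wach lattice of height $\le h$ which $\lambda$ fits.
\end{proposition}
\begin{proof}
Take a basis of each $N_\tau$ and average it over $\Delta$. This does not change it modulo $\pi$, so we obtain $\Delta$-invariant bases. In this proof $P_\tau$ and $G_\tau$ denote the matrices over $\cO[[\pi]]$ of $\varphi\colon N_{\tau\varphi}\to N_\tau$ and of $\gamma$ on $N_\tau$. Their entries are $\Delta$-invariant, and $G_\tau(0)=1$. By Lemma~\ref{lem:u}(1), the matrix $B_\tau=u^{-1}(1-G_\tau)$ has entries in $\cO[[\pi]]$.

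The reduction of our basis spans an $\F[[u]]$-lattice $M_\tau\subset D(T/\fm T)_\tau$. Modulo $\fm$ the elements $q$ and $u$ differ by a unit. It therefore suffices to prove:
\begin{enumerate}
\item[(a)] $\det P_\tau$ is $q^{|\lambda_\tau|}$ times a unit of $\cO[[\pi]]$;
\item[(b)] $q^{h_\tau}P_\tau^{-1}$ has entries in $\cO[[\pi]]$;
\item[(c)] $\det(t-B_\tau(0))\equiv\prod_i(t-\lambda_{i,\tau})\pmod{\fm}$.
\end{enumerate}

Lift a basis of $\Dcrys(V)_{\tau\varphi}$ adapted to the filtration, using Theorem~\ref{thm:berger}(3), and multiply by a power of $p$. This gives $x_1,\dots,x_n\in N_{\tau\varphi}$, linearly independent modulo $\pi$, such that $\varphi(x_i)=q^{\lambda_{i,\tau}}y_i$ with $y_i\in N_\tau$. If $X$ and $Y$ are the matrices with columns $x_i$ and $y_i$, then
\begin{equation}\label{eq:XY}
P_\tau\,\varphi(X)=YQ,\qquad Q=\operatorname{diag}(q^{\lambda_{i,\tau}}),\qquad\det X(0)\ne0 .
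\end{equation}

(a) By Lemma~\ref{lem:u}(2), $\det\varphi(X)$ does not vanish at any root of $q$. So \eqref{eq:XY} gives $\det P_\tau=q^{|\lambda_\tau|}w_\tau$ with $w_\tau\in\cO[[\pi]]$. The Newton and Hodge numbers of $\Dcrys(V)$ are equal, by weak admissibility \cite[\S5.4]{Fon94}. This says that
$$
\sum_\tau v_p(\det P_\tau(0))=\sum_\tau|\lambda_\tau| ,
$$
where $v_p(p)=1$. As $q(0)=p$, we get $\sum_\tau v_p(w_\tau(0))=0$. Hence every $w_\tau$ is a unit.

(b) We now know that $\det Y=w_\tau\det\varphi(X)$ does not vanish at any root of $q$. Therefore
$$
q^{h_\tau}P_\tau^{-1}=\varphi(X)\,(q^{h_\tau}Q^{-1})\,Y^{-1}
$$
has no pole at these roots. By (a) its entries lie in $\cO[[\pi]][\frac1q]$, so they lie in $\cO[[\pi]]$.

(c) Put $C=X^{-1}G_{\tau\varphi}\gamma(X)$. This matrix has no pole at $0$, and $C(0)=1$. Since $\varphi$ and $\gamma$ commute, $G_\tau\gamma(P_\tau)=P_\tau\varphi(G_{\tau\varphi})$. Substituting \eqref{eq:XY} gives
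$$
Y^{-1}G_\tau\gamma(Y)=Q\,\varphi(C)\,\gamma(Q)^{-1}.
$$
Hence $Y^{-1}G_\tau\gamma(Y)$ and $\varphi(C)\gamma(Q)^{-1}Q$ have the same characteristic polynomial. Let $z$ be a root of $q$. By Lemma~\ref{lem:u}(2) neither matrix has a pole at $z$, and their values there are
$$
Y(z)^{-1}G_\tau(z)Y(z)\qquad\text{and}\qquad\operatorname{diag}\bigl((1+p)^{-\lambda_{i,\tau}}\bigr).
$$
As $u(z)=p$, the eigenvalues of $B_\tau(z)$, with multiplicity, are
$$
\frac{1-(1+p)^{-\lambda_{i,\tau}}}{p}\equiv\lambda_{i,\tau}\pmod p .
$$
Finally $B_\tau(z)\equiv B_\tau(0)\pmod\fm$, because $z\in\fm$.
\end{proof}

\section{Irreducible representations}\label{sec:irred}

\subsection{A valuation}\label{sec:val}
Let $V=\Ind_L^K\zeta$ be absolutely irreducible, where $l$ embeds in $\F$ and $\zeta\colon G_L\to\F^\times$ is a continuous character. Put $d=[L:K]$. The group $\Gamma$ is the same for $L$ as for $K$. Moreover $H_K$ permutes the $d$ summands of the induction transitively, with stabiliser $H_L$. So the projection $V\to\zeta$ identifies $D(V)$ with the module $D(\zeta)$ formed over $L$, compatibly with $\varphi$ and $\gamma$. Thus $D(V)_\tau$ is the direct sum of the lines $D(\zeta)_\theta$ with $\theta|\tau$.

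Choose integers $s_\theta\ge0$ with $\zeta|_I=\prod_\theta\omega_\theta^{-s_\theta}$. Lift $\zeta$ to a crystalline character with these Hodge--Tate weights (Lemma~\ref{lem:char}), and apply Proposition~\ref{prop:crys} over $L$ to the lift. We obtain generators $e_\theta$ of the lines $D(\zeta)_\theta$ such that
\begin{equation}\label{eq:e}
\varphi(e_{\theta\varphi})\in u^{s_\theta}\F[[u]]^\times e_\theta,\qquad
\Theta(e_\theta)\in\bigl(s_\theta+u\F[[u]]\bigr)e_\theta .
\end{equation}
Define rational numbers
$$
b_\theta=\frac1{p^{fd}-1}\sum_{i=0}^{fd-1}p^is_{\theta\varphi^i},\qquad\text{so that}\qquad pb_{\theta\varphi}=s_\theta+b_\theta ,
$$
and define a valuation on $D(V)_\tau$ by
$$
v\Bigl(\sum_{\theta|\tau}c_\theta e_\theta\Bigr)=\min_{\theta|\tau}\bigl(v(c_\theta)+b_\theta\bigr).
$$
By \eqref{eq:e} we have $v(\varphi(x))=p\,v(x)$ for all $x\in D(V)_{\tau\varphi}$. Irreducibility enters only through the next lemma.

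\begin{lemma}\label{lem:distinct}
For fixed $\tau$, the $b_\theta$ with $\theta|\tau$ are distinct modulo $\Z$.
\end{lemma}
\begin{proof}
For every $\theta$ we have $\zeta|_I=\omega_\theta^{-(p^{fd}-1)b_\theta}$. Suppose that $\kappa=\theta\varphi^{fi}$ with $0<i<d$, and that $b_\kappa-b_\theta\in\Z$. Then
$$
\zeta|_I=\omega_\kappa^{-(p^{fd}-1)b_\kappa}=\omega_\kappa^{-(p^{fd}-1)b_\theta}=(\zeta|_I)^{p^{fi}} .
$$
Let $\sigma\in G_K$ lift the arithmetic Frobenius; it acts on tame inertia by the $p^f$-th power. So $\zeta$ and its conjugate by $\sigma^i$ agree on $I$. They also agree on $\sigma^d$, and hence on $G_L$. Frobenius reciprocity then gives $\dim\operatorname{End}_{G_K}(V)>1$, a contradiction.
\end{proof}

\subsection{Leading terms}

\begin{proposition}\label{prop:irred}
Let $V$ be as in Subsection~\ref{sec:val}, and let $M$ be a Wach lattice of height $\le h$ in $D(V)$. Then there is a $\mu\in\Inert(V\otimes_\F\overline{\F}_p)$ which fits $M$ and has $\mu_\tau\subset[0,h_\tau]$ for every $\tau$.
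\end{proposition}
\begin{proof}
For each $\theta|\tau$ choose $x_\theta\in M_\tau$ whose valuation $a_\theta$ lies in $b_\theta+\Z$ and is as small as possible. This can be done because $M_\tau$ contains $u^je_\theta$ for large $j$, and $v$ is bounded below on $M_\tau$. By Lemma~\ref{lem:distinct}, the non-zero terms of a sum $\sum_{\kappa|\tau}c_\kappa x_\kappa$ with $c_\kappa\in\F((u))$ have valuations which are distinct modulo $\Z$. Therefore
\begin{equation}\label{eq:orth}
v\Bigl(\sum_{\kappa|\tau}c_\kappa x_\kappa\Bigr)=\min_{\kappa|\tau}\bigl(v(c_\kappa)+a_\kappa\bigr),
\end{equation}
and if this number lies in $b_\theta+\Z$ then the minimum is attained only at $\kappa=\theta$.

In particular the $x_\kappa$ form a basis of $D(V)_\tau$. They also span $M_\tau$. Otherwise, after removing the terms with integral coefficients, we would find a non-zero $\sum c_\kappa x_\kappa\in M_\tau$ in which every non-zero $c_\kappa$ has negative valuation. By \eqref{eq:orth} this contradicts the minimality of some $a_\kappa$.

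Write $a_\theta=b_\theta+m_\theta$ with $m_\theta\in\Z$, and put
\begin{equation}\label{eq:r}
r_\theta=pa_{\theta\varphi}-a_\theta=s_\theta+pm_{\theta\varphi}-m_\theta .
\end{equation}
Since $\omega_\theta^p=\omega_{\theta\varphi}$, we have $\prod_\theta\omega_\theta^{-r_\theta}=\prod_\theta\omega_\theta^{-s_\theta}=\zeta|_I$. So $\mu_\tau=\{r_\theta:\theta|\tau\}$ defines an element of $\Inert(V\otimes_\F\overline{\F}_p)$. We check the required properties in the bases $(x_\theta)$, using that $v(\varphi(x_{\theta\varphi}))=a_\theta+r_\theta$.

\emph{The sum.} Write $\varphi(x_{\theta\varphi})=\sum_\kappa P_{\kappa\theta}x_\kappa$. By \eqref{eq:orth},
$$
v(P_{\theta\theta})=r_\theta,\qquad v(P_{\kappa\theta})>r_\theta+a_\theta-a_\kappa\quad(\kappa\ne\theta).
$$
In the expansion of $\det P_\tau$ the diagonal term has valuation $|\mu_\tau|$. Every other term has larger valuation, because the differences $a_\theta-a_\kappa$ sum to zero along a permutation. Hence $v(\det P_\tau)=|\mu_\tau|$.

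\emph{The range.} As $P_{\theta\theta}\in\F[[u]]$, we have $r_\theta\ge0$. The height condition lets us write $u^{h_\tau}x_\theta=\sum_\kappa c_\kappa\varphi(x_{\kappa\varphi})$ with $c_\kappa\in\F[[u]]$. The term indexed by $\kappa$, if non-zero, has valuation in $b_\kappa+\Z$. So the valuation of the sum is that of the term indexed by $\theta$, that is,
$$
h_\tau+a_\theta=v(c_\theta)+a_\theta+r_\theta .
$$
Hence $r_\theta\le h_\tau$.

\emph{The residues.} By \eqref{eq:leibniz} and \eqref{eq:e}, for $c\ne0$ we have
$$
\Theta(ce_\theta)\in\bigl(s_\theta-v(c)+u\F[[u]]\bigr)\,ce_\theta .
$$
In particular $\Theta$ does not decrease valuations. By Lemma~\ref{lem:distinct} we can write $x_\theta=ce_\theta+y$ with $v(c)=m_\theta$ and $v(y)>a_\theta$. As $s_\theta-m_\theta\equiv r_\theta\pmod p$, it follows that
$$
v\bigl(\Theta(x_\theta)-r_\theta x_\theta\bigr)>a_\theta .
$$
By \eqref{eq:orth}, the image of $\Theta(x_\theta)-r_\theta x_\theta$ in $M_\tau/uM_\tau$ involves only those $x_\kappa$ with $a_\kappa>a_\theta$. So, with the basis ordered by valuation, $B_\tau(0)$ is triangular with diagonal entries $r_\theta$. Thus $\mu$ fits $M$.
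\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Twisting $\rho$ by a crystalline character with Hodge--Tate weights $(c_\tau)$, as in Lemma~\ref{lem:char}, translates each $\lambda_\tau$ by $c_\tau$. It translates the elements of $\Inert(\overline\rho)$ in the same way, because $\omega_\tau=\prod_{\theta|\tau}\omega_\theta$. We may therefore assume that $\lambda_{1,\tau}=0$ for all $\tau$. Put $h_\tau=\lambda_{n,\tau}$.

Choose $E$ so large that $\rho$ comes from an $\cO$-lattice $T$ and every Jordan--H\"older factor of $T/\fm T$ is as in Subsection~\ref{sec:val}. Proposition~\ref{prop:crys} gives a Wach lattice $M\subset D(T/\fm T)$ of height $\le h$ which $\lambda$ fits. Apply Lemma~\ref{lem:subquot} along a composition series of $T/\fm T$, and Proposition~\ref{prop:irred} to each factor. This gives a $\mu\in\Inert(\overline\rho)$ which fits $M$ and satisfies (1). Since $\lambda$ and $\mu$ fit the same lattice, (2) and (3) hold.
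\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\mu$ as in Theorem~\ref{thm:B} and fix $\tau$. After subtracting $\lambda_{1,\tau}$, both $\lambda_\tau$ and $\mu_\tau$ are multisets of $n$ integers in $[0,p]$, by (1). By (3), each of $1,\dots,p-1$ has the same multiplicity in both. By (2), so does $p$, and hence so does $0$. Thus $\lambda=\mu\in\Inert(\overline\rho)$.
\end{proof}

\begin{remark}
The bound on the Hodge--Tate weights is used only in this last step. For $K=\Q_p$ and $\lambda=\{-p-1,0\}$, Theorem~\ref{thm:B} also allows $\mu=\{-p,-1\}$. This accounts for the example in the introduction of \cite{Bar} which shows that the bound cannot be raised.
\end{remark}

\end{document}
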